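\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}

\title{On the prime factors of Markoff numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the divisors of Markoff numbers through the continued fractions of the slopes of Christoffel words. We show that $O((\log X)^2/\log\log\log X)$ Markoff numbers up to $X$ are prime, and that their small prime factors obey a Gaussian law. We also show that, for some $\eta>0$, almost every Markoff number $m$ has a prime factor larger than $(\log m)^\eta$ and a prime power factor larger than $(\log m)^{1+\eta}$.

\medskip\noindent{\bf Keywords:} Christoffel word, Markoff number, continued fraction, prime factor
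\end{abstract}

\section{Introduction}

In two memoirs of 1879 and 1880 \cite{M}, Markoff showed that the indefinite binary quadratic forms with the largest minima are governed by the solutions in positive integers of
\begin{equation}\label{markoff}
x^2+y^2+z^2=3xyz .
\end{equation}
These are the {\it Markoff triples}, and their entries are the {\it Markoff numbers}. Frobenius \cite{F} indexed them by rational numbers, or equivalently by Christoffel words, and asked whether a triple is determined by its largest entry. His question is still open; it has been checked up to $10^{500000}$ \cite{TZ}. The books \cite{A,Re} give an account of the subject.

The combinatorial side of this correspondence is known in great detail. Bugeaud and Reutenauer \cite{BR}, for instance, describe all conjugates of a Christoffel word, and their borders, in terms of the partial quotients of its slope. Far less is known about the factorization of the corresponding Markoff number. The main results are the following.

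1. Its odd prime factors are congruent to $1$ modulo $4$. If it is a prime power, then the answer to the question of Frobenius is positive; see \cite{Ba,Bu,Sc}.

2. Corvaja and Zannier \cite{CZ} proved that the greatest prime factor of the product of two entries of a Markoff triple tends to infinity. Their theorem does not bound the greatest prime factor of a single entry.

3. Bourgain, Gamburd and Sarnak \cite{BGS} proved that almost all Markoff numbers are composite, and even have more than any fixed number of prime factors. Their theorem comes with no rate.

For orbits of linear groups, quantitative results of this kind rest on the fact that the reductions modulo $d$ form a family of expanders \cite{BGS0}. For Markoff triples this property is only conjectured. In the present article we do without it, by working on the partial quotients of the slope. As in \cite{BGS}, a Markoff number is counted once for each triple of which it is the largest entry. There are then asymptotically $C(\log X)^2$ Markoff numbers up to $X$, by a theorem of Zagier \cite{Z}.

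In Section \ref{small}, we prove that Markoff numbers are equidistributed modulo $d$, with an explicit error term, for all $d$ up to a power of $\log\log X$ (Theorem \ref{equi}). The idea is that large partial quotients may be varied freely, with almost no effect on the logarithm of the Markoff number. Combining this with the strong approximation theorems of \cite{BGS,Ch,MP}, we find that the number of prime Markoff numbers up to $X$ is
$$
O\Bigl(\frac{(\log X)^2}{\log\log\log X}\Bigr),
$$
and we obtain a theorem of Erd\H os--Kac type for the small prime factors (Corollaries \ref{primes} and \ref{gauss}).

In Section \ref{large}, we turn to arbitrary moduli. We prove that the proportion of Markoff numbers divisible by $d$ is at most a negative power of $\log d$, uniformly in $d$ and $X$, and is much smaller for most $d$ (Theorem \ref{spread}). It follows that, with $O((\log X)^{2-\eta})$ exceptions, a Markoff number up to $X$ has a prime factor larger than $(\log X)^\eta$ and a prime power factor larger than $(\log X)^{1+\eta}$ (Corollary \ref{greatest}). The two theorems together show that $\varphi(m)/m$ has a limiting distribution on the Markoff numbers (Corollary \ref{euler}). To our knowledge these are the first results of their kind. They are far from what one expects to be true, and they settle neither the question of Frobenius nor the existence of infinitely many prime Markoff numbers.

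Several of our tools come from elsewhere. The rotations used in Section \ref{small} are those of \cite{BGS}. The growth of complex Markoff triples along a branch of the tree was studied by Bowditch \cite{Bow}. The idea of proving a uniform statement for algebraic points, and transferring it by elimination to all but a few moduli, was used for linear groups by Breuillard and Gamburd \cite{BG}; see also \cite{BB}. The passage from divisibility estimates to large prime factors is Chebyshev's.

Sections \ref{cf} to \ref{words} contain the preliminaries on continued fractions, Markoff maps and Markoff numbers. The main theorems occupy Sections \ref{small} and \ref{large}, and two standard arguments are written out in the Appendix. Constants implied by $O$ and $\ll$ are absolute, unless indicated by a subscript. The letter $p$ always denotes a prime.

\section{Continued fractions}\label{cf}

The {\it slope} of a vector $(q,r)$ is $r/q$. We identify a reduced fraction $r/q$ in $(0,1)$ with the primitive vector $(q,r)$.

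Let $\alpha=(a_1,\ldots,a_n)$ be a sequence of positive integers. Put $v_{-1}=(0,1)$, $v_0=(1,0)$ and
$$
v_i=(q_i,r_i)=a_iv_{i-1}+v_{i-2},\qquad 1\le i\le n .
$$
We write $v(\alpha)=v_n$ and $q(\alpha)=q_n$. Then $r_n/q_n=[0,a_1,\ldots,a_n]$, and $(v_n,v_{n-1})$ is a basis of $\Z^2$. Each rational number in $(0,1)$ is obtained from exactly one sequence with $a_n\ge2$, which we call its {\it expansion}.

The integers $q_n$ and $r_n$ are continuant polynomials. They have nonnegative coefficients and degree at most one in each $a_i$, and $q_n\ge a_1\cdots a_n$. If $\alpha\beta$ is the concatenation of two sequences, then
\begin{equation}\label{concat}
v(\alpha\beta)=\phi_\alpha(v(\beta)),\qquad\text{where }\ \phi_\alpha(q,r)=qv_n+rv_{n-1}.
\end{equation}
In particular $q(\alpha\beta)\ge q(\alpha)q(\beta)$.

Let $I(\alpha)$ be the closed interval whose endpoints are the slopes of $v_n$ and $v_n+v_{n-1}$. Its irrational points are those whose partial quotients begin with $\alpha$. Its length $|I(\alpha)|=1/(q_n(q_n+q_{n-1}))$ lies between $1/(2q_n^2)$ and $1/q_n^2$. With $\theta=q_{n-1}/q_n\in[0,1]$, the ratio $\rho_a=|I(\alpha a)|/|I(\alpha)|$ is equal to $(1+\theta)/((a+\theta)(a+1+\theta))$. Hence, for all integers $a,A\ge1$,
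\begin{equation}\label{ratio}
\frac1{6a^2}\le\rho_a\le\frac2{a^2},\qquad \sum_{b\ge1}\rho_b=1,\qquad \sum_{b\ge A}\rho_b=\frac{1+\theta}{A+\theta}\ge\frac1A .
\end{equation}
For $3/4\le s\le1$ and $0<\rho\le1$, we have $\rho^s-\rho\le(1-s)\rho^s\log(1/\rho)\ll(1-s)\rho^{2/3}$. Thus there is an absolute constant $c_1$ such that
\begin{equation}\label{power}
\sum_{a\ge1}\rho_a^{\,s}\le1+c_1(1-s),\qquad 3/4\le s\le1 .
\end{equation}

Given an integer $A\ge1$, we say that an index $j\ge1$ is {\it marked} in the expansion $(a_1,\ldots,a_n)$ if $2j<n$, $a_{2j-1}\ge A$ and $a_{2j}\ge A$.

\begin{lemma}\label{marked}
Let $Q\ge2$ and $K\ge1$. The number of rationals in $(0,1)$ with denominator at most $Q$ and with fewer than $K$ marked indices is
$$
\ll Q^{7/4}+Q^2\exp\Bigl(K-\frac{\log Q}{20A^2}\Bigr).
$$
\end{lemma}

\begin{proof}
Put $h=\lfloor(\log Q)/10\rfloor$. Since $q_n\ge a_1\cdots a_n$ and $\zeta(3/2)<3$, the number of these rationals with $n\le2h$ is at most $Q^{3/2}\sum_{n\le2h}\zeta(3/2)^n\ll Q^{7/4}$.

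To each of the others, say $x$ with expansion $\alpha$, attach the subinterval of $I(\alpha)$ of length $1/(2Q^2)$ having $x$ as an endpoint. Two of our rationals are at distance at least $1/Q^2$, so these subintervals have disjoint interiors. For an irrational number in $(0,1)$, let $S$ be the number of $j\le h$ such that its partial quotients of ranks $2j-1$ and $2j$ are both at least $A$. On our subintervals we have $S<K$.

By (\ref{ratio}), for the Lebesgue measure, the $j$-th of these events has probability at least $A^{-2}$ conditionally on the earlier partial quotients. The mean of $e^{-S}$ is therefore at most $(1-(1-e^{-1})A^{-2})^h\le\exp(-h/(2A^2))$. So the set where $S<K$ has measure at most $\exp(K-h/(2A^2))$, and the lemma follows.
\end{proof}

\section{Markoff maps}\label{maps}

Let $R$ be a commutative ring. Following \cite{Bow}, we call {\it Markoff map} a function $t$ from the primitive vectors of $\Z^2$ to $R$ such that $t(-x)=t(x)$ and, for every basis $(u,v)$,
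$$
t(u+v)+t(u-v)=t(u)t(v),\qquad t(u)^2+t(v)^2+t(u+v)^2=t(u)t(v)t(u+v).
$$
The triangles of the Farey tessellation form a tree. Hence, for a given basis $(u,v)$, each solution of $x^2+y^2+z^2=xyz$ in $R$ is equal to $(t(u),t(v),t(u+v))$ for exactly one Markoff map $t$. Composing a Markoff map with an element of ${\rm GL}_2(\Z)$, or with a ring homomorphism, gives a Markoff map.

The polynomials of the next lemma are close relatives of those of Riley \cite{Ri}. We write $\ell(P)$ for the sum of the moduli of the coefficients of a polynomial $P$.

\begin{lemma}\label{poly}
Let $(e,f)$ be a basis, and let $F$ be the Markoff map with values in $\Z[i][S]$ such that $F(e)=0$, $F(f)=S$ and $F(e+f)=iS$. Let $x$ be a primitive vector with $b=|\det(e,x)|\ge1$. Then $F(x)$ has degree $b$, its leading coefficient is a unit, and $\ell(F(x))\le2^{b-1}$.
\end{lemma}

\begin{proof}
We may assume that $x=ae+bf$. Since $F(f+(a+1)e)=-F(f+(a-1)e)$, we have $F(f+ae)=i^aS$, which is the case $b=1$.

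If $b\ge2$, then $x=u+v$ for a basis $(u,v)$ whose coordinates $b',b''$ along $f$ are positive. The vector $u-v$ has the coordinate $b'-b''$, of absolute value at most $b-2$, and it is $\pm e$ if $b'=b''$. The three assertions follow by induction from $F(x)=F(u)F(v)-F(u-v)$.
\end{proof}

\begin{lemma}[cf.\ \cite{Bow}]\label{escape}
Let $t$ be a complex Markoff map and $(u,v)$ a basis. Suppose that $|t(u)|\ge3$, $|t(v)|\ge3$ and $|t(u-v)|\le\max(|t(u)|,|t(v)|)$. Then $t$ does not vanish at any primitive vector $au+bv$ with $a,b\ge0$.
\end{lemma}

\begin{proof}
We have $|t(u+v)|\ge2\max(|t(u)|,|t(v)|)$. So the bases $(u,u+v)$ and $(u+v,v)$ satisfy the same hypothesis. Every primitive vector of the cone belongs to a basis obtained by repeating these two steps.
\end{proof}

\section{Christoffel words and Markoff numbers}\label{words}

Let $3m$ be the Markoff map with the values $3,3,6$ at $(1,0),(0,1),(1,1)$. If $w$ is the lower Christoffel word of length $q$ with $r$ letters $b$, then $3m(q,r)$ is the trace of the image of $w$ under the morphism
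$$
a\mapsto\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}5&2\\2&1\end{pmatrix}.
$$
We use the following classical facts; see \cite{A,Re}.

The ordered Markoff triples are exactly the triples $(m(u),m(v),m(u+v))$, where $(u,v)$ is a basis of $\Z^2$. The entries of a triple are pairwise coprime, and no Markoff number has a prime factor congruent to $3$ modulo $4$. The rationals $x\in(0,1)$ are in bijection with the unordered triples other than $(1,1,1)$ and $(1,1,2)$, in such a way that $m(x)$ is the largest entry of the triple attached to $x$.

For $X\ge3$, we put
$$
\W(X)=\{x\in\mathbb Q\cap(0,1)\mid m(x)\le X\},\qquad N=\log X .
$$
McShane and Rivin \cite{MR} proved that there is a norm $\|\cdot\|$ on $\mathbb R^2$ such that $3m(x)=2\cosh\|x\|$ for every primitive vector $x$. Thus $\W(X)$ is defined by $\|x\|\le T$, where $T=N+O(1)$, and its elements have denominator $O(N)$. It follows (see the Appendix) that, for some $C>0$,
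\begin{equation}\label{count}
\#\{x\in\mathbb Q\cap(0,1)\mid\|x\|\le T\}=CT^2+O(T\log T),\qquad T\ge2 .
\end{equation}

Let $\Omega_d$ be the set of reductions modulo $d$ of the ordered Markoff triples. For $B\subset\Z/d\Z$, let $\nu_d(B)$ be the proportion of the elements of $\Omega_d$ whose first entry lies in $B$. The next statement is the only deep result that we need, and it is used only in Corollaries \ref{primes}, \ref{gauss} and \ref{primepower}.

\begin{proposition}\label{strong}
There is a set $\mathcal P$, consisting of all but finitely many of the primes congruent to $1$ modulo $4$, with the following property. If $d$ is a product of distinct primes of $\mathcal P$, then $\Omega_d$ is the set of all solutions of (\ref{markoff}) modulo $d$ which are nonzero modulo each prime factor of $d$.
\end{proposition}

For prime $d$ this is due to Chen \cite{Ch}, who builds on the work of Bourgain, Gamburd and Sarnak \cite{BGS}. The passage to composite $d$ is \cite[Corollary 1.7]{MP}.

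For $p\in\mathcal P$, equation (\ref{markoff}) has $p(p+3)$ nonzero solutions modulo $p$ \cite[Section 2]{MP}, and $2(p-1)$ of them have first entry $0$. Hence, for $d$ as in the proposition,
\begin{equation}\label{g}
\nu_d(\{0\})=\prod_{p\mid d}g(p),\qquad g(p)=\frac{2(p-1)}{p(p+3)} .
\end{equation}
By the theorem of Mertens in arithmetic progressions,
\begin{equation}\label{mertens}
\sum_{p\in\mathcal P,\ p\le z}g(p)=\log\log z+O(1),\qquad z\ge3 .
\end{equation}

\section{Markoff numbers modulo a small integer}\label{small}

\subsection{Equidistribution}

\begin{theorem}\label{equi}
Let $X$ be large and $1\le d\le(\log N)^{1/100}$. For every $B\subset\Z/d\Z$,
$$
\frac{\#\{x\in\W(X)\mid m(x)\bmod d\in B\}}{\#\W(X)}=\nu_d(B)+O\bigl((\log N)^{-1/10}\bigr).
$$
\end{theorem}

The exponents have not been optimized. The proof is given in Section \ref{proofequi}.

\subsection{Consequences}

\begin{corollary}\label{primes}
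For large $X$, the number of $x\in\W(X)$ such that $m(x)$ is prime is $O\bigl((\log X)^2/\log\log\log X\bigr)$.
\end{corollary}

\begin{proof}
We use the upper bound sieve \cite[Fundamental Lemma 6.3]{IK} in the following form. Let $0\le g(p)\le2/p$ for $p\in\mathcal P$. Consider a family of $M$ integers, of which $M\prod_{p\mid d}g(p)+R_d$ are divisible by $d$, for each product $d$ of distinct primes of $\mathcal P$. There is an absolute constant $s$ such that, for $z\ge2$, the number of members with no prime factor $p<z$ in $\mathcal P$ is
$$
\ll M\prod_{p\in\mathcal P,\ p<z}(1-g(p))+\sum_{d\le z^s}|R_d| .
$$
Apply this to the integers $m(x)$, $x\in\W(X)$, with $z^s=(\log N)^{1/100}$. By Theorem \ref{equi} and (\ref{g}), the last sum is $\ll N^2(\log N)^{-9/100}$. By (\ref{mertens}), the first term is $\ll N^2/\log z\ll N^2/\log\log N$. A prime $m(x)$ either survives the sieve or is smaller than $z$, and the latter happens for $O((\log z)^2)$ slopes.
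\end{proof}

\begin{corollary}\label{gauss}
Let $\lambda=\log\log\log\log X$, and let $\omega_X(m)$ be the number of primes $p\le(\log\log X)^{1/100}$ which divide $m$. For $x$ uniform in $\W(X)$, the variable $(\omega_X(m(x))-\lambda)/\sqrt\lambda$ converges in law to the standard Gaussian as $X\to\infty$.

In particular, for each $\varepsilon>0$, almost every Markoff number $m$ has at least $(1-\varepsilon)\log\log\log\log m$ distinct prime factors.
\end{corollary}

This follows from Theorem \ref{equi} by the method of moments. The details are in the Appendix.

\subsection{Proof of Theorem \ref{equi}}\label{proofequi}

Consider the two permutations of $\Omega_d$
$$
\tau(x,y,z)=(x,z,3xz-y),\qquad\sigma(x,y,z)=(y,x,z),
$$
and put $\tau'=\sigma\tau\sigma$. Acting on the triple of a basis $(u,v)$, the maps $\tau$, $\tau'$ and $\sigma$ produce the triples of $(u,u+v)$, $(u+v,v)$ and $(v,u)$. Hence, if $s_i$ is the triple of $(v_i,v_{i-1})$ modulo $d$, we have
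\begin{equation}\label{state}
s_0=(1,1,2),\qquad s_i=\sigma\tau^{a_i}(s_{i-1}).
\end{equation}
If $x$ has the expansion $(a_1,\ldots,a_n)$, then the first entry of $s_n$ is $m(x)$ modulo $d$.

The changes of basis corresponding to $\tau$ and $\tau'$ generate ${\rm SL}_2(\Z)$, and the triple $(1,1,2)$ comes from bases of both orientations. So $\tau$ and $\tau'$ generate a transitive group of permutations of $\Omega_d$.

Let $L\le d^3$ be the order of ${\rm SL}_2(\Z/d\Z)$. The map $\tau$ fixes the first entry and acts on the other two by a matrix of determinant $1$, so $\tau^L$ is the identity. Give the real functions on $\Omega_d$ the norm $|f|=(\sum_\omega f(\omega)^2)^{1/2}$. The average of $L$ consecutive powers of $\tau$ acts on them as the orthogonal projection $P$ onto the functions invariant under $\tau$. Likewise, $P'=\sigma P\sigma$ is the projection onto the functions invariant under $\tau'$.

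\begin{lemma}\label{gap}
If $f$ has sum $0$, then $|P'Pf|^2\le\bigl(1-\frac1{4d^6}\bigr)|f|^2$.
\end{lemma}

\begin{proof}
Put $k=\#\Omega_d\le d^3$, $f_1=Pf$ and $f_2=P'f_1$. Since $f_1$ has sum $0$, it takes two values which differ by at least $|f_1|/\sqrt k$. Join the corresponding points by a simple path in the graph defined by $\tau$ and $\tau'$. Along an edge of type $\tau$, the function $f_1$ does not change. Along an edge of type $\tau'$, the function $f_2$ does not change, so $f_1$ changes by as much as $f_1-f_2$ does. Each point lies on at most two edges of the path. Therefore
$$
\frac{|f_1|}{\sqrt k}\le2\sum_\omega|f_1(\omega)-f_2(\omega)|\le2\sqrt k\,|f_1-f_2| .
$$
We conclude with $|f_2|^2=|f_1|^2-|f_1-f_2|^2$ and $|f_1|\le|f|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
Let $K=\lceil(\log N)^{1/5}\rceil$, and let $A$ be the least multiple of $L$ which is at least $(\log N)^{1/3}$. Since $L\le(\log N)^{3/100}$, we have
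$$
A\le2(\log N)^{1/3},\qquad KL/A\ll(\log N)^{-1/10}.
$$

1. Consider the expansions with at least $K$ marked indices. Call {\it free} the $2K$ positions $2j-1,2j$, where $j$ runs through the first $K$ marked indices. The {\it cube} of such an expansion is obtained by letting each $a_i$ in a free position run through the $L$ integers $a$ with $\lfloor a/L\rfloor=\lfloor a_i/L\rfloor$.

Since $L$ divides $A$, this does not alter the marked indices. The last partial quotient is never free, so the sequences obtained are expansions. Hence the cubes form a partition of the set of rationals with at least $K$ marked indices. By Lemma \ref{marked}, only $O(N^2/\log N)$ elements of $\W(X)$ lie in no cube.

2. Let $x$ be uniform in a cube. Its free partial quotients are independent. By (\ref{state}), the law of $s_n$ is obtained from a Dirac mass by applying permutations of $\Omega_d$ and, $K$ times, the operator $\sigma P\sigma P=P'P$. All these operators fix the uniform law, and the permutations are isometries. By Lemma \ref{gap} and the Cauchy--Schwarz inequality, the $\ell^1$ distance between the law of $s_n$ and the uniform law is at most
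$$
d^{3/2}\exp\Bigl(-\frac K{8d^6}\Bigr)\ll\frac1{\log N}.
$$
So the estimate of the theorem holds on each cube.

3. Let $x_0$ be the element of a cube whose free partial quotients are smallest. Continuants have nonnegative coefficients and degree at most one in each variable. Hence every vector $x$ of the cube satisfies, coordinate by coordinate,
$$
x_0\le x\le(1+L/A)^{2K}x_0 .
$$
It follows that $\|x-x_0\|\ll(\log N)^{-1/10}\|x_0\|$. A cube which meets both $\W(X)$ and its complement is thus contained in a shell
$$
\|x\|=T\bigl(1+O((\log N)^{-1/10})\bigr).
$$
By (\ref{count}), this shell contains $O(N^2(\log N)^{-1/10})$ rationals.

Up to this many elements, $\W(X)$ is therefore a disjoint union of cubes. The theorem follows from Part 2 and (\ref{count}).
\end{proof}

\section{Markoff numbers divisible by a large integer}\label{large}

\subsection{A uniform bound}

For large $d$ we cannot prove equidistribution. We can however show that the multiples of $d$ are rare, with no hypothesis on the graph of Markoff triples modulo $d$.

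\begin{theorem}\label{spread}
There is a constant $\delta\in(0,1/2]$ with the following property. For every $H\ge1$, there is a positive integer $E_H$, with $\log E_H\ll H^{16}$, such that
$$
\#\{x\in\W(X)\mid d\text{ divides }m(x)\}\ll N^2H^{-\delta}
$$
whenever $N=\log X\ge H$ and $d$ does not divide $E_H$.
\end{theorem}

Let us explain the principle of the proof, which is given in Section \ref{proofspread}. A nonzero Markoff map whose values are algebraic integers may well vanish infinitely often. But it always has a Galois conjugate which grows on one of six fixed intervals of slopes, so it has no zero there. By elimination, the same is true modulo $d$ for slopes of height at most $H$. This applies after any change of basis. The slopes $x$ such that $d$ divides $m(x)$ must therefore avoid a definite proportion of the possible continuations, at each of the last steps of their expansion.

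\subsection{Consequences}

Take $H=c(\log d)^{1/16}$, where $c>0$ is so small that $E_H<d$. The cases $H<1$ and $d>X$ being trivial, we get, for all $d\ge2$ and $X\ge3$,
\begin{equation}\label{alld}
\#\{x\in\W(X)\mid d\text{ divides }m(x)\}\ll N^2(\log d)^{-\delta/16}.
\end{equation}

\begin{corollary}\label{greatest}
Let $\eta=\delta/128$. For all $x\in\W(X)$, with $O((\log X)^{2-\eta})$ exceptions,

(i) $m(x)$ has a prime factor larger than $(\log X)^\eta$;

(ii) $m(x)$ is divisible by a prime power larger than $(\log X)^{1+\eta}$.
\end{corollary}

For comparison, the bound in (ii) which is valid for all integers $m$ is $(1+o(1))\log m$.

\begin{proof}
By (\ref{count}), we may discard the $O(N^{2-2\eta})$ slopes with $\log m(x)\le N^{1-\eta}$.

(i) Let $m'(x)$ be the largest divisor of $m(x)$ composed of primes $p\le N^\eta$. By (\ref{alld}),
$$
\sum_{x\in\W(X)}\log m'(x)\ll N^2\sum_{p\le N^\eta}\ \sum_{1\le j\le N/\log p}\frac{\log p}{(j\log p)^{8\eta}}\ll N^{3-7\eta}.
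$$
So $\log m'(x)>N^{1-\eta}$ holds for only $O(N^{2-6\eta})$ slopes. For the others, $m'(x)\ne m(x)$.

(ii) Let $\Lambda$ be the von Mangoldt function, $y=N^{1+2\eta}$ and $H=N^{1/32}$. Put
$$
U(x)=\sum_{d\le y,\ d\mid m(x)}\Lambda(d).
$$
The sum of $\Lambda(d)$ over the divisors of $E_H$ is $\log E_H$, and its sum over $d\le y$ is $O(y)$. By Theorem \ref{spread},
$$
\sum_{x\in\W(X)}U(x)\ll N^2\bigl(\log E_H+yH^{-\delta}\bigr)\ll N^{3-2\eta}.
$$
So $U(x)>N^{1-\eta}$ holds for only $O(N^{2-\eta})$ slopes. For the others $U(x)<\log m(x)$, which means that some prime power larger than $y$ divides $m(x)$.
\end{proof}

\begin{corollary}\label{primepower}
The bound of Corollary \ref{primes} also holds for the number of $x\in\W(X)$ such that $m(x)$ is a prime power.
\end{corollary}

\begin{proof}
With $z$ as in the proof of Corollary \ref{primes}, a power of a prime $p\ge z$ survives the sieve. A power of a prime $p<z$ is an exception to Corollary \ref{greatest} (i).
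\end{proof}

\begin{corollary}\label{euler}
Let $\varphi$ be Euler's function. For $x$ uniform in $\W(X)$, the ratio $\varphi(m(x))/m(x)$ converges in law, as $X\to\infty$, to a probability measure on $(0,1]$.
\end{corollary}

\begin{proof}
Put $h(m)=\log(m/\varphi(m))=\sum_{p\mid m}\log(p/(p-1))$, and let $h_y(m)$ be the part of this sum with $p\le y$. For fixed $y$, it depends only on $m$ modulo a fixed integer, so it has a limit law by Theorem \ref{equi}. By (\ref{alld}), the mean of $h-h_y$ on $\W(X)$ is
$$
\ll\sum_{p>y}\frac1{p(\log p)^{\delta/16}},
$$
which tends to $0$ as $y\to\infty$, uniformly for large $X$. Hence the laws of $h$ satisfy the Cauchy criterion for the L\'evy distance. They converge to a probability measure on $[0,\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{spread}}\label{proofspread}

\begin{lemma}\label{six}
There are six sequences $\gamma_1,\ldots,\gamma_6$ of the same length $k$, with pairwise disjoint intervals $I(\gamma_j)$, which have the following property. Let $t$ be a Markoff map whose values are algebraic integers, not all zero. Then, for some $j$, the map $t$ vanishes at no primitive vector with slope in $I(\gamma_j)$.
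\end{lemma}

\begin{proof}
1. Consider the three vectors $(2,1)$, $(3,1)$ and $(5,2)$. The first two form a basis, and the third is their sum. So $t$ does not vanish at all three. Composing $t$ with an automorphism of the field of algebraic numbers does not change its zeros. We may thus assume that one of these three values has modulus at least $1$.

The only solution of $x^2+y^2+z^2=xyz$ in $[-2,2]^3$ is zero. Indeed, on this cube we have $xyz\le2|xy|\le x^2+y^2$, which forces $z=0$ and then $x=y=0$. By compactness, there is an absolute constant $c\in(0,1]$ such that every complex solution with an entry of modulus at least $1$ has an entry at distance at least $c$ from $[-2,2]$.

Let $e$ be one of our three vectors such that $t(e)$ is at distance at least $c$ from $[-2,2]$. Let $f$ be the next one in cyclic order, so that $(e,f)$ is a basis.

2. Write $t(e)=\mu+\mu^{-1}$ with $|\mu|\ge1$. The distance from $t(e)$ to $[-2,2]$ is at most $2(|\mu|-1)$, so $|\mu|\ge1+c/2$. The sequence $y_n=t(f+ne)$ satisfies $y_{n+1}+y_{n-1}=t(e)y_n$. Hence $y_n=b_1\mu^n+b_{-1}\mu^{-n}$ for some complex numbers $b_1,b_{-1}$.

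The relation $y_0^2+y_1^2-t(e)y_0y_1=-t(e)^2$ gives
$$
b_1b_{-1}=\frac{t(e)^2}{t(e)^2-4},\qquad\text{whence}\quad|b_1b_{-1}|\ge\frac{c^2}5 .
$$
Choose $\epsilon=\pm1$ such that $|b_\epsilon|\ge|b_{-\epsilon}|$. Then $|b_\epsilon|\ge c/3$ and, for $n\ge0$,
$$
|t(ne+\epsilon f)|=|y_{\epsilon n}|\ge\frac c3\,(|\mu|^n-1).
$$
Since $|t(e)|\le2|\mu|$, this is at least $3+|t(e)|$ as soon as $n\ge n_0$, where $n_0$ is an absolute constant. By Lemma \ref{escape}, for each $n\ge n_0$, the map $t$ has no zero in the cone spanned by $ne+\epsilon f$ and $(n+1)e+\epsilon f$.

3. There are six possibilities for $(e,\epsilon)$. As $n$ grows, the slopes of the corresponding cones tend to $1/2$, $1/3$ or $2/5$, from one side or the other according to $\epsilon$. Fix $n\ge n_0$ so large that these six intervals of slopes are disjoint and contained in $(0,1)$. Choose in each of them an interval $I(\gamma_j)$, and extend the sequences $\gamma_j$ to a common length.
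\end{proof}

\begin{lemma}\label{elim}
For $j=1,\ldots,6$, let $x_j$ be a primitive vector with slope in $I(\gamma_j)$ and first coordinate in $[1,H]$. There is a positive integer $R$, depending only on $x_1,\ldots,x_6$, with $\log R\ll H^4$, such that, for every $\phi\in{\rm GL}_2(\Z)$,
$$
\gcd\bigl(m(\phi(x_1)),\ldots,m(\phi(x_6))\bigr)\quad\text{divides}\quad R .
$$
\end{lemma}

\begin{proof}
Complete $e=x_1$ to a basis $(e,f)$, and let $F$ be as in Lemma \ref{poly}. For $j\ge2$, we have $1\le|\det(e,x_j)|\le H^2$. Let $G_j$ be the polynomial obtained by dividing $F(x_j)$ by its leading coefficient and by the largest possible power of $S$. It is monic, with coefficients in $\Z[i]$, and
$$
G_j(0)\ne0,\qquad\deg G_j\le H^2,\qquad\ell(G_j)\le2^{H^2}.
$$

1. The polynomials $G_2,\ldots,G_6$ have no common root. Indeed, such a root would be a nonzero algebraic integer. Substituting it for $S$ in $F$, we would obtain a nonzero Markoff map, with algebraic integers as values, which vanishes at $x_1,\ldots,x_6$. This contradicts Lemma \ref{six}.

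2. If $G_2=1$, put $\rho=1$. Otherwise, let $z_1,\ldots,z_h$ be the roots of $G_2$, with multiplicity. By Part 1, the polynomial $\prod_{l=1}^h\sum_{j=3}^6Y_jG_j(z_l)$ in $Y_3,\ldots,Y_6$ is nonzero. It has degree $h$, so it does not vanish at some point $(n_3,\ldots,n_6)$ of $\{0,\ldots,h\}^4$. Put
$$
G=\sum_{j=3}^6n_jG_j,\qquad\rho=\prod_{l=1}^hG(z_l)\ne0 .
$$
Then $\rho$ is the resultant of $G_2$ and $G$. It is a Gaussian integer, and it belongs to the ideal of $\Z[i][S]$ generated by $G_2,\ldots,G_6$. By Landau's inequality $\prod_l\max(1,|z_l|)\le\ell(G_2)$, we have $|\rho|\le\ell(G)^{H^2}\ell(G_2)^{H^2}$. In both cases, the positive integer $R=\rho\bar\rho$ belongs to this ideal, and $\log R\ll H^4$.

3. Let $d$ be the greatest common divisor in the statement, and let $t$ be the reduction modulo $d$ of the Markoff map $3m\circ\phi$. Then $t(e)=0$. The element $t(f)$ is invertible, because $3$ divides no Markoff number and the entries of a triple are pairwise coprime. Hence $\iota=t(e+f)/t(f)$ satisfies $\iota^2=-1$.

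The homomorphism $\Z[i][S]\to\Z/d\Z$ which sends $i$ to $\iota$ and $S$ to $t(f)$ transforms $F$ into $t$, since the two Markoff maps agree at $e$, $f$ and $e+f$. It sends each $F(x_j)$ to $0$, and $S$ to an invertible element. So it sends each $G_j$, and therefore $R$, to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spread}]
Let $E_H$ be the product of the integers $R$ over all choices of $x_1,\ldots,x_6$ in Lemma \ref{elim}. There are at most $H^{12}$ choices, so $\log E_H\ll H^{16}$.

Suppose that $d$ does not divide $E_H$, and let $\mathcal Z$ be the set of $x\in\W(X)$ such that $d$ divides $m(x)$. Let $Q=c_2N$ be a bound for the denominators of the elements of $\W(X)$, where $c_2\ge2$ is an absolute constant. Put $Y=Q/H$, so that $Y\ge2$.

1. Let $\alpha$ be any sequence with $q(\alpha)\ge Y$. We claim that, for some $j=j(\alpha)$, no element of $\mathcal Z$ has an expansion beginning with $\alpha\gamma_j$.

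Otherwise, for each $j$, there is an element of $\mathcal Z$ with expansion $\alpha\beta_j$, where $\beta_j$ begins with $\gamma_j$. The vector $x_j=v(\beta_j)$ has its slope in $I(\gamma_j)$. By (\ref{concat}), its first coordinate is at most $Q/q(\alpha)\le H$, and $d$ divides $m(\phi_\alpha(x_j))$. By Lemma \ref{elim}, $d$ divides $E_H$, a contradiction.

2. By (\ref{ratio}), there is an absolute constant $c_0>0$ such that $|I(\alpha\gamma_j)|\ge c_0|I(\alpha)|$ for all $\alpha$ and $j$. Fix $s\in[3/4,1)$ so close to $1$ that $(1+c_1(1-s))^k\le1+c_0/2$. By (\ref{power}), if $q(\alpha)\ge Y$, then
$$
\sum_{\gamma\ne\gamma_{j(\alpha)}}|I(\alpha\gamma)|^s\le\Bigl(1-\frac{c_0}2\Bigr)|I(\alpha)|^s,
$$
where $\gamma$ runs through the sequences of length $k$.

Let $\alpha\beta$ be the expansion of an element of $\mathcal Z$. Cut $\beta$ into blocks of length $k$, followed by a remainder of length less than $k$. By Part 1, each block differs from the sequence $\gamma_j$ excluded by all that precedes it. Applying the last inequality once for each block, and (\ref{power}) to the remainder, we obtain
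$$
\sum_\beta|I(\alpha\beta)|^s\ll|I(\alpha)|^s\sum_{l\ge0}\Bigl(1-\frac{c_0}2\Bigr)^l\ll q(\alpha)^{-2s}.
$$
Each term on the left is at least $(2Q^2)^{-s}$. So $O(Q^{2s}q(\alpha)^{-2s})$ elements of $\mathcal Z$ have an expansion beginning with $\alpha$.

3. At most $Y^2$ elements of $\mathcal Z$ have a denominator less than $Y$. The expansion of any other element has a prefix $\alpha=(a_1,\ldots,a_i)$ with $q_{i-1}<Y\le q_i$. Since $q_{i-1}/q_i=[0,a_i,\ldots,a_1]$, a given pair $(q_{i-1},q_i)$ comes from at most two sequences. Hence
$$
\#\mathcal Z\ll Y^2+Q^{2s}\,Y\sum_{q\ge Y}q^{-2s}\ll Y^2+Q^{2s}Y^{2-2s}\ll N^2H^{-(2-2s)}.
$$
This proves the theorem, with $\delta=2-2s$.
\end{proof}

\section{Appendix: the counting formula and the Gaussian law}

\begin{proof}[Proof of (\ref{count})]
The set of real vectors $(q,r)$ with $0<r<q$ and norm at most $1$ is bounded and convex. Let $a$ be its area. Its dilate by $T$ contains $aT^2+O(T)$ lattice points, and none if $T$ is smaller than some positive constant. M\"obius inversion gives $6aT^2/\pi^2+O(T\log T)$ primitive ones.
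\end{proof}

\begin{proof}[Proof of Corollary \ref{gauss}]
We follow the usual proof of the Erd\H os--Kac theorem \cite[Section 30]{Bi}. Put $y=(\log N)^{1/100}$ and $z=y^{1/\lambda}$, so that $\log\log y=\lambda+O(1)$ and $\log\log z=\lambda+O(\log\lambda)$.

The primes outside $\mathcal P$ contribute $O(1)$ to $\omega_X(m(x))$. By Theorem \ref{equi}, (\ref{g}) and (\ref{mertens}), the primes of $\mathcal P$ in $(z,y]$ contribute $O(\log\lambda)$ on average. Both contributions are negligible compared with $\sqrt\lambda$.

For $p\in\mathcal P$ with $p\le z$, let $\chi_p$ be the indicator of the event that $p$ divides $m(x)$. Let the $\chi'_p$ be independent variables, equal to $1$ with probability $g(p)$ and to $0$ otherwise. Fix $k\ge1$, and expand the $k$-th moments of $\sum_p(\chi_p-g(p))$ and $\sum_p(\chi'_p-g(p))$. Only moduli $d\le z^k$ occur, and $z^k\le y$ for large $X$. By Theorem \ref{equi} and (\ref{g}), the two moments differ by $O_k(y(\log N)^{-1/10})=o(1)$.

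The sum of the $\chi'_p$ has mean and variance $\lambda+O(\log\lambda)$. Its terms are independent and bounded, so its normalized moments tend to the Gaussian moments. The same is then true for the sum of the $\chi_p$, and the corollary follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. Aigner, {\it Markov's Theorem and 100 Years of the Uniqueness Conjecture}, Springer, 2013.

\bibitem{Ba} A. Baragar, On the unicity conjecture for Markoff numbers, {\it Canad. Math. Bull.} 39 (1996), 3--9.

\bibitem{BB} O. Becker and E. Breuillard, Uniform expansion in finite groups of Lie type, arXiv:2608.00755.

\bibitem{Bi} P. Billingsley, {\it Probability and Measure}, third edition, Wiley, 1995.

\bibitem{BGS0} J. Bourgain, A. Gamburd and P. Sarnak, Affine linear sieve, expanders, and sum-product, {\it Invent. Math.} 179 (2010), 559--644.

\bibitem{BGS} J. Bourgain, A. Gamburd and P. Sarnak, Markoff triples and strong approximation, {\it C. R. Math. Acad. Sci. Paris} 354 (2016), 131--135; Markoff surfaces and strong approximation: 1, arXiv:1607.01530.

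\bibitem{Bow} B. H. Bowditch, Markoff triples and quasifuchsian groups, {\it Proc. London Math. Soc.} 77 (1998), 697--736.

\bibitem{BG} E. Breuillard and A. Gamburd, Strong uniform expansion in ${\rm SL}(2,p)$, {\it Geom. Funct. Anal.} 20 (2010), 1201--1209.

\bibitem{BR} Y. Bugeaud and C. Reutenauer, On the conjugates of Christoffel words, {\it Discrete Math. Theor. Comput. Sci.} 27:3 (2025), article 20.

\bibitem{Bu} J. O. Button, The uniqueness of the prime Markoff numbers, {\it J. London Math. Soc.} 58 (1998), 9--17.

\bibitem{Ch} W. Y. Chen, Nonabelian level structures, Nielsen equivalence, and Markoff triples, {\it Ann. of Math.} 199 (2024), 301--443.

\bibitem{CZ} P. Corvaja and U. Zannier, On the greatest prime factor of Markov pairs, {\it Rend. Sem. Mat. Univ. Padova} 116 (2006), 253--260.

\bibitem{F} G. Frobenius, \"Uber die Markoffschen Zahlen, {\it Sitzungsber. Preuss. Akad. Wiss.} (1913), 458--487.

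\bibitem{IK} H. Iwaniec and E. Kowalski, {\it Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{M} A. Markoff, Sur les formes quadratiques binaires ind\'efinies, {\it Math. Ann.} 15 (1879), 381--406, and 17 (1880), 379--399.

\bibitem{MR} G. McShane and I. Rivin, A norm on homology of surfaces and counting simple geodesics, {\it Internat. Math. Res. Notices} (1995), 61--69.

\bibitem{MP} C. Meiri and D. Puder, with an appendix by D. Carmon, The Markoff group of transformations in prime and composite moduli, {\it Duke Math. J.} 167 (2018), 2679--2720.

\bibitem{Re} C. Reutenauer, {\it From Christoffel Words to Markoff Numbers}, Oxford University Press, 2019.

\bibitem{Ri} R. Riley, Parabolic representations of knot groups, I, {\it Proc. London Math. Soc.} 24 (1972), 217--242.

\bibitem{Sc} P. Schmutz, Systoles of arithmetic surfaces and the Markoff spectrum, {\it Math. Ann.} 305 (1996), 191--203.

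\bibitem{TZ} H. Tan and Y. Zhang, A computational verification of the Markov uniqueness conjecture for $z\le10^{500000}$, arXiv:2611.01007.

\bibitem{Z} D. Zagier, On the number of Markoff numbers below a given bound, {\it Math. Comp.} 39 (1982), 709--723.

\end{thebibliography}

\end{document}
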